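\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{Rapid Mixing for Independent Transversals in All Graphs\\ via Spread Ground States\\ with Applications to Spin Systems and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ whose vertices are partitioned into $n$ blocks of size $t$. Buys, Kang and Ozeki proved that the Markov chain which changes an independent transversal of $G$ one vertex at a time is ergodic for $t\geq 2\Delta+1$, and asked when it mixes in polynomial time. We show that blocks of linear size suffice. For every graph and every $\Delta$, if $t\geq 5.24\Delta$ then the chain has the optimal spectral gap $\Omega(1/n)$. No assumption is made on how the edges are distributed among the blocks. The block size is optimal up to a factor of $2.62$; we do not determine the best constant.

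The proof is a local-to-global argument which tolerates frozen blocks and disconnected links of co-dimension 2. It also gives a spectral gap for every pairwise spin system in which each spin has small \emph{average} conflict with the other sites, and for list colorings under a bound on the color degree. Lastly, with a different chain we sample and approximately count independent transversals in polynomial time for $t\geq 4.24\Delta$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph with a partition $V=V_1\cup\dots\cup V_n$ into independent sets, called {\bf blocks}. A {\bf transversal} is a set $\sigma$ with exactly one vertex $\sigma_i$ in each block $V_i$. It is an {\bf independent transversal} if it spans no edge, and $\Omega$ denotes the set of all of these. We write $N(U)$ for the set of vertices with a neighbor in $U$. For $v\in V_i$, we write $\sigma^v$ for the result of replacing $\sigma_i$ by $v$.

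\begin{definition}[Single-vertex chain]
From $\sigma\in\Omega$, the {\bf single-vertex chain} picks $v\in V$ uniformly at random. It moves to $\sigma^v$ if $v\notin N(\sigma)$, and it stays at $\sigma$ otherwise.
\end{definition}

The chain is symmetric, so the uniform distribution on $\Omega$ is stationary. The block sizes which force $\Omega$ to be non-empty and connected are known exactly.

\begin{theorem}[Haxell \cite{Hax01}; Buys, Kang and Ozeki \cite{BKO24}]\label{thm:BKO}
Suppose $G$ has maximum degree at most $\Delta$, where $\Delta\geq 2$, and all blocks have size at least $t$. If $t\geq 2\Delta$ then $\Omega\neq\varnothing$. If $t\geq 2\Delta+1$ then the single-vertex chain is irreducible.
\end{theorem}

Neither bound can be lowered \cite{ST06,BKO24}. Buys, Kang and Ozeki asked under what conditions the chain mixes in polynomial time, and the question is recalled in the recent work of Hajebi and Haxell \cite{HH26}. There has been progress on finding paths between two transversals and on the diameter of the state space \cite{HH26,CHKW26}. However, we know of no published polynomial bound on the mixing time under any hypothesis of the form $t\geq C\Delta$.

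Our main result is such a bound. For $0\leq\alpha\leq 1/5$ let
\begin{equation}\label{eq:kappa}
q(\alpha)=\frac12\left(1+\sqrt{\frac{1-5\alpha}{1-\alpha}}\right),\qquad \kappa(\alpha)=(1-2\alpha)\,q(\alpha)-2\alpha .
\end{equation}
The function $\kappa$ is strictly decreasing, with $\kappa(0)=1$ and $\kappa(1/6)>1/7$. It vanishes at
\[ \alpha_*=\frac{3-\sqrt5}{4}=\frac1{3+\sqrt5}, \]
because $q(\alpha_*)=1-2\alpha_*=(\sqrt5-1)/2$.

\begin{theorem}[Main]\label{thm:main}
Suppose $G$ has maximum degree at most $\Delta$ and all blocks have size at least $t>(3+\sqrt5)\Delta$. Then the spectral gap of the single-vertex chain is at least $\kappa(\Delta/t)\cdot t/|V|$. In particular, if all blocks have size exactly $t$, then from every starting state the chain is within total variation distance $\eps$ of uniform after
\[ \left\lceil\frac{n}{\kappa(\Delta/t)}\left(n\log t+\log\frac1\eps\right)\right\rceil \]
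steps.
\end{theorem}

For blocks of equal size the gap is never larger than $1/n$, as one sees by testing a function of a single block. So the gap above is tight up to the factor $\kappa(\Delta/t)$. Since the chain can be reducible at $t=2\Delta$, the theorem shows that the block size needed for rapid mixing in all graphs is $\Theta(\Delta)$.

We derive Theorem~\ref{thm:main} from a weighted statement.

\begin{definition}[Weighted instance and load]
A {\bf weighted instance} $(G,\pi)$ comes with weights $\pi:V\to\R_{>0}$ which sum to $1$ on every block. For $U\subseteq V$ we write
\[ \pi(U)=\sum_{v\in U}\pi(v)\qquad\text{and}\qquad \pi^U=\prod_{v\in U}\pi(v). \]
The {\bf load} of the instance is $\max_{v\in V}\pi(N(v))$. We let $Z=\sum_{\sigma\in\Omega}\pi^\sigma$ and $\mu(\sigma)=\pi^\sigma/Z$. The {\bf Laplacian} is $\cL=\sum_{i=1}^n\cL_i$, where for $f:\Omega\to\R$,
\[ \cL_if(\sigma)=\sum_{v\in V_i\setminus N(\sigma)}\pi(v)\big(f(\sigma)-f(\sigma^v)\big). \]
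\end{definition}

\begin{theorem}[Spectral Gap from Small Load]\label{thm:weighted}
If $(G,\pi)$ has load at most $\alpha<\alpha_*$, then $Z>0$ and for every $f:\Omega\to\R$,
\[ \kappa(\alpha)\Var_\mu(f)\leq\langle f,\cL f\rangle_\mu . \]
\end{theorem}

\subsection{Applications to Spin Systems}
A {\bf pairwise spin system} on sites $[n]$ consists of finite spin sets $S_i$, positive probability distributions $\pi_i$ on $S_i$, and interactions $A_{ij}(s,s')=A_{ji}(s',s)\in[0,1]$. Its Gibbs distribution is proportional to $\prod_i\pi_i(s_i)\prod_{i<j}A_{ij}(s_i,s_j)$. The {\bf Glauber dynamics} resamples a uniformly random site conditioned on all the others.

The usual criteria for a spectral gap, such as Dobrushin's condition or the pairwise spectral influence \cite{LO25,CL26}, take the worst case over the spins at all other sites. The next criterion only involves averages over the distributions $\pi_j$.

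\begin{corollary}\label{cor:spin}
Suppose that for some $\alpha<\alpha_*$, every site $i$ and every $s\in S_i$ satisfy
\[ \sum_{j\neq i}\E_{s'\sim\pi_j}\big[1-A_{ij}(s,s')\big]\leq\alpha . \]
Then the Gibbs distribution is well defined and the Glauber dynamics has spectral gap at least $\kappa(\alpha)/n$.
\end{corollary}

\paragraph{List colorings.} Let $H$ be a graph with a list $L(x)$ of colors at each vertex $x$. The {\bf color degree} is the maximum, over $x$ and $c\in L(x)$, of the number of neighbors $y$ of $x$ with $c\in L(y)$. For uniformly random proper list colorings, the sum in Corollary~\ref{cor:spin} is $\sum_{y\sim x:\,c\in L(y)}1/|L(y)|$. So the Glauber dynamics has gap $\Omega(1/n)$ when the color degree is at most $\Delta$ and the lists have size $t\geq5.24\Delta$. The degree of $H$ can be as large as $t\Delta$ here, so there may be far fewer colors than neighbors. The same statement holds for correspondence colorings.

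\subsection{Sampling and Counting with Smaller Blocks}
If we may update several blocks in one step, then we can handle a larger load.

\begin{theorem}[Sampling and Counting]\label{thm:count}
Fix $\alpha<\sqrt5-2$. There are randomized algorithms which, given a weighted instance of load at most $\alpha$ and $\eps\in(0,1)$, use $(|V|/\eps)^{O_\alpha(1)}$ arithmetic operations and draws from $\pi$, and output
\begin{enumerate}
\item a sample whose law is within total variation distance $\eps$ of $\mu$, and
\item a number which is within a factor $1\pm\eps$ of $Z$ with probability at least $3/4$.
\end{enumerate}
In particular, for every fixed $C>2+\sqrt5$ there is an FPRAS for the number of independent transversals in graphs whose blocks have size at least $C$ times the maximum degree.
\end{theorem}

The exponent does not depend on the degree. We remark that the counting and sampling local lemma of \cite{LWYZZ26,Ach26} requires $4ep(D+1)^2\leq1$, where $p$ bounds the probability of violating a constraint and $D$ is the dependency degree. Take one constraint for each edge of a $\Delta$-regular graph with blocks of size $t$. Then $p=t^{-2}$ and $D+1\geq t\Delta$, so this condition fails however large $t$ is.

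\subsection{Discussion}
Independent transversals are the facets of an $n$-partite simplicial complex. Trickle-down theorems \cite{Opp18,LO25,CL26} bound the spectral gap of such a complex by inspecting its links of co-dimension 2. Here these links can be disconnected, even when $\Delta=1$ and $t$ is arbitrarily large. To see this, take $x_1,y_1\in V_1$ and $x_2,y_2\in V_2$ with edges $x_1x_2$ and $y_1y_2$. Give every other vertex of $V_1\cup V_2$ a neighbor in a private block, and condition on all of these neighbors. The only remaining choices are $\{x_1,y_2\}$ and $\{y_1,x_2\}$, and neither block can move.

We still compare pairs of updates, through the discrete Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP06}. This identity was recently applied to the hard-core model \cite{GJMPPS26}, to trickle-down theorems \cite{CL26}, and to colorings by Haqi \cite{Haq26}, whose decomposition is the closest to ours. It splits $\|\cL f\|^2$ into three parts. The first is proportional to the weight $a_i$ of the vertices available in the updated block. The second is a sum of squares, and the third is a loss from conflicting updates. If one discards the squares, one needs $a_i$ to exceed the loss in every state, and this fails at frozen blocks.

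Instead we keep the squares and read them as a Dirichlet form on the other blocks, as in the Helffer--Sj\"ostrand representation \cite{HS94}. We then need a lower bound on the least eigenvalue of an operator of the form ``Laplacian plus $a_i$''. Its ground state defines an unknown distribution, which is biased toward states where block $i$ is frozen.

Our main technical contribution is a bound on this eigenvalue (Lemma~\ref{lem:ground}). We choose the partial transversal that is most over-represented in the ground state. Conditioned on it, the distribution is spread, as in the work on sunflowers \cite{ALWZ21}. A union bound in the style of Rosenfeld \cite{Ros20} and Wanless and Wood \cite{WW22} then shows that many moves are available. Testing the eigenvalue equation against the indicator of this one partial transversal gives the bound.

Two questions are not resolved here.
\begin{enumerate}
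\item What is the infimum of the constants $C$ for which $t\geq C\Delta$ forces polynomial mixing in all graphs? We show only that it is at most $3+\sqrt5$.
\item Under the hypothesis of Theorem~\ref{thm:main}, with blocks of equal size, is the mixing time $O(n\log n)$?
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:local} reduces the spectral gap to the eigenvalue bound, and deduces Theorems~\ref{thm:main} and~\ref{thm:weighted}. The eigenvalue bound is proved in Section~\ref{sec:ground}. Corollary~\ref{cor:spin} is proved in Section~\ref{sec:spin}, and Theorem~\ref{thm:count} in Section~\ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
For $S\subseteq[n]$, let $\Omega_S$, $Z_S$ and $\mu_S$ be the analogues of $\Omega$, $Z$ and $\mu$ for the instance induced on the blocks indexed by $S$, with $Z_\varnothing=1$. Passing to such an instance does not increase the load. We write $\sigma_S$ for the restriction of $\sigma$ to these blocks, and we let $\sigma_{-i}=\sigma_{[n]\setminus\{i\}}$. For $\tau\subseteq V$, the {\bf availability} of block $i$ is
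\[ a_i(\tau)=\pi(V_i\setminus N(\tau)). \]
Blocks are independent sets, so $a_i(\sigma)=a_i(\sigma_{-i})$. Finally, $\langle f,g\rangle_\mu=\E_\mu[fg]$ and $\osc(f)=\max f-\min f$.

\subsection{Markov Chains}
\begin{fact}\label{fact:basic} We use two standard facts.
\begin{enumerate}
\item A real matrix which is self-adjoint for a positive diagonal inner product, and whose off-diagonal entries are non-positive, has a non-negative eigenvector for its least eigenvalue (Perron--Frobenius).
\item Consider a reversible chain with stationary distribution $\mu$, non-negative spectrum and spectral gap at least $\lambda>0$. From any start, it is within total variation distance $\eps$ of $\mu$ after $\lceil\lambda^{-1}\log(1/(\eps\min_\sigma\mu(\sigma)))\rceil$ steps \cite[Theorem 12.4]{LP17}.
\end{enumerate}
\end{fact}

From the definition we have $\cL_if=a_i\cdot(f-\E_\mu[f\mid\sigma_{-i}])$. Multiplication by $a_i$ commutes with this conditional expectation. Hence $\cL_i$ is self-adjoint, and
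\begin{equation}\label{eq:Li}
0\preceq\cL_i\preceq I,\qquad \cL_i^2=a_i\cL_i,\qquad \langle f,\cL_if\rangle_\mu=\E_\mu\big[a_i\Var_\mu(f\mid\sigma_{-i})\big].
\end{equation}
Writing $\nabla_vf(\sigma)=f(\sigma^v)-f(\sigma)$, we also have
\begin{equation}\label{eq:dirichlet}
\langle f,\cL f\rangle_\mu=\frac12\sum_{\sigma\in\Omega}\mu(\sigma)\sum_{v\notin N(\sigma)}\pi(v)\,(\nabla_vf(\sigma))^2 .
\end{equation}

\begin{lemma}\label{lem:connected}
If the load is less than $1/2$, then $\Omega\neq\varnothing$ and the kernel of $\cL$ consists of the constant functions.
\end{lemma}
\begin{proof}
By \eqref{eq:dirichlet}, we must show that $\Omega$ is non-empty and connected under single-vertex moves. This does not depend on $\pi$, so we may perturb $\pi$ to be rational while keeping the load below $1/2$. Let $M\geq5$ be a common denominator. Replace each $v$ by $M\pi(v)$ copies, and join two copies when the originals are adjacent. The new blocks have size $M$ and all degrees are less than $M/2$, so Theorem~\ref{thm:BKO} applies with $\Delta=\lfloor(M-1)/2\rfloor$. Every element of $\Omega$ lifts to the new graph. Independent transversals of the new graph, and moves between them, project back to $\Omega$.
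\end{proof}

\section{A Local-to-Global Theorem for Independent Transversals}\label{sec:local}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:weighted}, assuming one lemma. Fix a weighted instance of load at most $\alpha\leq1/5$.

A {\bf move} is an ordered pair $m=(w,w')$ of vertices in the same block $V_i$, possibly equal. Its {\bf environment} is
\[ \Omega_m=\{\tau\in\Omega_{[n]\setminus\{i\}}:\ w,w'\notin N(\tau)\}. \]
We ignore moves with $\Omega_m=\varnothing$. For functions on $\Omega_m$ define
\begin{align*}
\langle g,h\rangle_m&=\frac{\pi(w)\pi(w')}{2Z}\sum_{\tau\in\Omega_m}\pi^\tau g(\tau)h(\tau),\\
\cL_mg(\tau)&=\sum_{v\in V\setminus(V_i\cup N(\tau\cup\{w,w'\}))}\pi(v)\big(g(\tau)-g(\tau^v)\big),\\
H_mg(\tau)&=\cL_mg(\tau)+a_i(\tau)g(\tau).
\end{align*}
In words, $\cL_m$ runs the dynamics on the other blocks while keeping both $w$ and $w'$ available. The operators $\cL_m$ and $H_m$ are self-adjoint for $\langle\cdot,\cdot\rangle_m$. Given $f:\Omega\to\R$, its derivative along $m$ is
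\[ f_m(\tau)=f(\tau\cup\{w'\})-f(\tau\cup\{w\}),\qquad\tau\in\Omega_m . \]
With this notation, \eqref{eq:dirichlet} reads
\begin{equation}\label{eq:summoves}
\langle f,\cL f\rangle_\mu=\sum_m\langle f_m,f_m\rangle_m .
\end{equation}

\begin{lemma}[Bochner inequality]\label{lem:bochner}
For every $f:\Omega\to\R$,
\[ \|\cL f\|_\mu^2\geq\sum_m\langle f_m,H_mf_m\rangle_m-2\alpha\langle f,\cL f\rangle_\mu . \]
\end{lemma}

\begin{lemma}[Ground state bound]\label{lem:ground}
For every move $m$, the least eigenvalue of $H_m$ is at least $(1-2\alpha)\,q(\alpha)$.
\end{lemma}

We first use these lemmas to prove the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The two lemmas and \eqref{eq:summoves} give $\|\cL f\|_\mu^2\geq\kappa(\alpha)\langle f,\cL f\rangle_\mu$ for all $f$. So every eigenvalue $\lambda\geq 0$ of $\cL$ satisfies $\lambda^2\geq\kappa(\alpha)\lambda$, and every non-zero one is at least $\kappa(\alpha)$. By Lemma~\ref{lem:connected}, the kernel of $\cL$ contains only constants.
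\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi(v)=1/|V_i|$ for $v\in V_i$. Then $\mu$ is uniform and the load is at most $\Delta/t<\alpha_*$. The transition matrix $P$ of the single-vertex chain satisfies
\[ I-P=\sum_{i=1}^n\frac{|V_i|}{|V|}\cL_i . \]
By \eqref{eq:Li} we get $\frac t{|V|}\cL\preceq I-P\preceq I$. The first inequality and Theorem~\ref{thm:weighted} give the gap. The second shows that $P$ has non-negative spectrum. The mixing bound follows from Fact~\ref{fact:basic} and $|\Omega|\leq t^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
Expanding the square,
\[ \|\cL f\|_\mu^2=\sum_{\sigma\in\Omega}\mu(\sigma)\sum_{w',u'\notin N(\sigma)}\pi(w')\pi(u')\,\nabla_{w'}f(\sigma)\,\nabla_{u'}f(\sigma). \]
We split the ordered pairs $(w',u')$ into three classes.

\medskip\noindent{\bf Case 1: $w'$ and $u'$ lie in the same block.} By \eqref{eq:Li} these terms add up to
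\[ \sum_i\|\cL_if\|_\mu^2=\sum_i\langle f,a_i\cL_if\rangle_\mu=\sum_i\ \sum_{m\in V_i\times V_i}\langle f_m,a_if_m\rangle_m . \]

\noindent{\bf Case 2: $w'\in V_i$ and $u'\in V_j$ are non-adjacent, and $i\neq j$.} Write $\sigma=\rho\cup\{w,u\}$ with $w=\sigma_i$ and $u=\sigma_j$. For a fixed ordered pair $(i,j)$, the sum runs over all $\rho\in\Omega_{[n]\setminus\{i,j\}}$, $w,w'\in V_i$ and $u,u'\in V_j$ such that $\rho\cup\{w,w',u,u'\}$ is independent. Abbreviate $f(\rho\cup\{w,u\})$ to $f_{wu}$. The summand is
\[ \frac{\pi^\rho\,\pi(w)\pi(w')\pi(u)\pi(u')}{Z}\,(f_{w'u}-f_{wu})(f_{wu'}-f_{wu}). \]
The range of summation and the weight are invariant under exchanging $w$ with $w'$, and under exchanging $u$ with $u'$. The four products obtained in this way add up to
\[ (f_{w'u'}-f_{wu'}-f_{w'u}+f_{wu})^2=\big(f_m(\tau^{u'})-f_m(\tau)\big)^2, \]
where $m=(w,w')$ and $\tau=\rho\cup\{u\}$. So we may replace each product by one quarter of this square. The independence of $\rho\cup\{w,w',u,u'\}$ says exactly that $\tau\in\Omega_m$ and $u'\notin N(\tau\cup\{w,w'\})$. Summing over $(i,j)$, the terms of this case add up to
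\[ \sum_m\frac{\pi(w)\pi(w')}{2Z}\cdot\frac12\sum_{\tau\in\Omega_m}\pi^\tau\sum_{u'\notin V_i\cup N(\tau\cup\{w,w'\})}\pi(u')\big(f_m(\tau^{u'})-f_m(\tau)\big)^2=\sum_m\langle f_m,\cL_mf_m\rangle_m . \]

\noindent{\bf Case 3: $w'$ and $u'$ are adjacent.} Using $xy\geq-(x^2+y^2)/2$ and \eqref{eq:dirichlet}, these terms add up to at least
\[ -\sum_{\sigma\in\Omega}\mu(\sigma)\sum_{v\notin N(\sigma)}\pi(v)\,\pi(N(v))\,(\nabla_vf(\sigma))^2\geq-2\alpha\langle f,\cL f\rangle_\mu . \]
Adding the three cases proves the lemma.
\end{proof}

\section{Spread Ground States}\label{sec:ground}
In this section we prove Lemma~\ref{lem:ground}. Let $q=q(\alpha)$. By \eqref{eq:kappa} we have $(1-\alpha)q(1-q)=\alpha$. So the number $K=1/((1-\alpha)q)$ satisfies
\begin{equation}\label{eq:K}
1-\alpha K=q\qquad\text{and}\qquad(1-\alpha)q=\frac1K .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ground}]
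Let $m=(w,w')$ with $w,w'\in V_i$, and let $\theta$ be the least eigenvalue of $H_m$. By Fact~\ref{fact:basic} it has an eigenvector $\varphi\geq0$. Let $\nu$ be the probability distribution on $\Omega_m$ proportional to $\pi^\tau\varphi(\tau)$. Since $H_m$ is self-adjoint,
\begin{equation}\label{eq:test}
\E_\nu[H_mF]=\theta\,\E_\nu[F]\qquad\text{for every }F:\Omega_m\to\R .
\end{equation}

\paragraph{Choosing the test function.} For $\gamma\subseteq V$ let $p(\gamma)=\P_{\tau\sim\nu}[\gamma\subseteq\tau]$. Fix a set $\gamma$ which maximizes
\[ \frac{p(\gamma)}{K^{|\gamma|}\,\pi^\gamma}, \]
and let $k=|\gamma|$. The empty set gives the value $1$, so $p(\gamma)>0$. Hence $\gamma$ meets $k$ distinct blocks, none of which is $V_i$. By maximality,
\begin{align}
p(\gamma\cup\{u\})&\leq K\pi(u)\,p(\gamma)&&\text{for all }u\notin\gamma,\label{eq:up}\\
\pi(u)\,p(\gamma\setminus\{u\})&\leq p(\gamma)/K&&\text{for all }u\in\gamma.\label{eq:down}
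\end{align}
We apply \eqref{eq:test} to $F(\tau)=\I[\gamma\subseteq\tau]$.

\paragraph{Many vertices are available.} Let $U$ be the union of $V_i$ and the $k$ blocks met by $\gamma$, with the vertices of $N(\gamma\cup\{w,w'\})$ removed. Each neighborhood has weight at most $\alpha$, so
\begin{equation}\label{eq:U}
\pi(U)\geq(k+1)-(k+2)\alpha .
\end{equation}
A vertex $v\in U$ has no neighbor in $\gamma$, so \eqref{eq:up} applies to all of its neighbors. By the union bound and \eqref{eq:K},
\begin{equation}\label{eq:avail}
\P_\nu[\gamma\subseteq\tau,\ v\notin N(\tau)]\geq p(\gamma)-\sum_{u\in N(v)}p(\gamma\cup\{u\})\geq(1-\alpha K)\,p(\gamma)=q\,p(\gamma).
\end{equation}

\paragraph{Evaluating the eigenvalue equation.} If the block of $v$ is not met by $\gamma$, then $F(\tau^v)=F(\tau)$. If $v$ lies in the block of some $u\in\gamma$, then $F(\tau^v)=\I[v=u]\cdot\I[\gamma\setminus\{u\}\subseteq\tau]$. Moreover, every vertex of $U\setminus N(\tau)$ either lies in $V_i$ and is counted in $a_i(\tau)$, or appears in the sum defining $\cL_mF(\tau)$. Therefore, for every $\tau\in\Omega_m$,
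\[ H_mF(\tau)\geq F(\tau)\cdot\pi(U\setminus N(\tau))-\sum_{u\in\gamma}\pi(u)\,\I[\gamma\setminus\{u\}\subseteq\tau]. \]
Take the expectation under $\nu$, use \eqref{eq:test}, \eqref{eq:avail} and \eqref{eq:down}, and divide by $p(\gamma)$. This gives
\begin{align*}
\theta\geq q\,\pi(U)-\frac kK
&\underset{\eqref{eq:U}}{\geq}(1-2\alpha)q+k\left((1-\alpha)q-\frac1K\right)
\underset{\eqref{eq:K}}{=}(1-2\alpha)q .\qedhere
\end{align*}
\end{proof}

\section{Pairwise Spin Systems}\label{sec:spin}
In this section we prove Corollary~\ref{cor:spin}, by encoding soft interactions as edges.

\begin{proof}[Proof of Corollary~\ref{cor:spin}]
We must show that the normalizing constant is positive, and that every function $f$ of the spins satisfies
\begin{equation}\label{eq:AT}
\kappa(\alpha)\Var(f)\leq\sum_{i=1}^n\E\big[\Var(f\mid s_{-i})\big]
\end{equation}
under the Gibbs distribution.

First suppose that all values of the $A_{ij}$ are multiples of $1/M$, for some integer $M$. Let $V_i=S_i\times\mathbb{Z}_M^{[n]\setminus\{i\}}$, with weights $\pi(s,\xi)=\pi_i(s)M^{-(n-1)}$. Join $(s,\xi)\in V_i$ to $(s',\xi')\in V_j$ when the residue of $\xi_j+\xi'_i$ in $\{0,\dots,M-1\}$ is less than $M(1-A_{ij}(s,s'))$.

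For fixed $(s,\xi)$ and $s'$, this happens for a fraction $1-A_{ij}(s,s')$ of all $\xi'$. So the load is at most $\alpha$. Different pairs of sites use different coordinates of the vectors $\xi$, so the law of the spins under $\mu$ is the Gibbs distribution, and its normalizing constant is $Z>0$. By Theorem~\ref{thm:weighted} and \eqref{eq:Li},
\[ \kappa(\alpha)\Var(f)\leq\sum_i\E_\mu\big[\Var_\mu(f\mid\sigma_{-i})\big]\leq\sum_i\E\big[\Var(f\mid s_{-i})\big], \]
where the last step holds because $\sigma_{-i}$ determines $s_{-i}$.

In general, round each value of $A_{ij}$ down to a multiple of $1/M$. The rounded system satisfies the hypothesis with $\alpha+n/M$, which is less than $\alpha_*$ for large $M$. Its normalizing constant is positive and is at most that of the original system. As $M\to\infty$ the Gibbs distributions converge. Both sides of \eqref{eq:AT} are continuous in the distribution and in $\alpha$, so \eqref{eq:AT} passes to the limit.
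\end{proof}

\section{Sampling and Counting via Cluster Moves}\label{sec:count}
In this section we prove Theorem~\ref{thm:count}. We compare two independent samples by exchanging their clusters, as in \cite{JS89,vdB93}. This gives a weak Poincar\'e inequality, which we combine with annealing, as in \cite{HMRW25}.

Fix $0<\alpha<\sqrt5-2$ and an instance of load at most $\alpha$. The function $(b-1)/b^2$ increases on $[1,2]$, and it equals $\sqrt5-2$ at $b=(1+\sqrt5)/2$. So there is $b\in(1,(1+\sqrt5)/2)$ with $\alpha=(b-1)/b^2$. It satisfies
\begin{equation}\label{eq:b}
1-\alpha b=\frac1b\qquad\text{and}\qquad\alpha b(1+b)=b-\frac1b<1 .
\end{equation}
The next lemma is a weighted form of the bound of Wanless and Wood \cite{WW22}.

\begin{lemma}\label{lem:spread}
For all $S\subseteq[n]$, $\gamma\subseteq V$ and $j\notin S$,
\[ \P_{\sigma\sim\mu_S}[\gamma\subseteq\sigma]\leq b^{|\gamma|}\pi^\gamma\qquad\text{and}\qquad\frac{Z_{S\cup\{j\}}}{Z_S}=\E_{\mu_S}[a_j]\geq\frac1b . \]
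\end{lemma}
\begin{proof}
We induct on $|S|$. The probability is zero unless $\gamma\in\Omega_T$ for some $T\subseteq S$. In that case it is at most $\pi^\gamma Z_{S\setminus T}/Z_S$, and $Z_{S\setminus T}/Z_S\leq b^{|T|}$ by the second claim for smaller sets. Hence each $v\in V_j$ lies in $N(\sigma)$ with probability at most $\alpha b$, and $\E_{\mu_S}[a_j]\geq1-\alpha b=1/b$.
\end{proof}

\subsection{Clusters of Two Samples}
For transversals $\sigma,\sigma'$, let $\Gamma(\sigma,\sigma')$ be the graph on $[n]$ in which $i$ and $j$ are adjacent when an edge of $G$ joins $\{\sigma_i,\sigma'_i\}$ to $\{\sigma_j,\sigma'_j\}$. Its components are the {\bf clusters}, and $C_i$ is the cluster of $i$. To {\bf exchange} a cluster $C$ is to swap $\sigma_C$ with $\sigma'_C$, and we write $\sigma^C$ for the resulting first transversal. An exchange preserves both $\Gamma(\sigma,\sigma')$ and $\pi^\sigma\pi^{\sigma'}$. If both transversals are independent, they remain so.

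\begin{lemma}\label{lem:tail}
There are $c,z>0$, depending only on $\alpha$, such that for independent $\sigma,\sigma'\sim\mu$, every $i$ and every integer $k\geq0$,
\[ \P[|C_i|>k]\leq c(1+z)^{-k}. \]
\end{lemma}
\begin{proof}
We use a tree-graph bound in the manner of \cite{AN84}. Let
\[ \Phi(y,z)=\alpha b\Big((1+z)\,e^y\big(1+b(e^y-1)\big)-1\Big). \]
We have $\Phi(0,0)=0$, and $\partial_y\Phi(0,0)=\alpha b(1+b)<1$ by \eqref{eq:b}. So we can fix $y,z>0$ with $\Phi(y,z)\leq y$.

A \emph{demand} is a statement of the form ``$v\in\sigma$'' or ``$v\in\sigma'$''. A \emph{witness} consists of the following:
\begin{itemize}
\item a tree on a subset of $[n]$, rooted at $i$;
\item a set $M$ of marked non-root nodes, which includes all non-root leaves;
\item for each tree edge $jl$, an edge of $G$ between $V_j$ and $V_l$, with one endpoint demanded in $\sigma$ and the other in $\sigma'$.
\end{itemize}
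We require that at most one vertex of each block is demanded in $\sigma$, and at most one in $\sigma'$. The weight of a witness is $z^{|M|}\prod b\pi(v)$, where the product runs over its distinct demands. By Lemma~\ref{lem:spread} and independence, all demands hold with probability at most $\prod b\pi(v)$.

Since $\sigma$ and $\sigma'$ are independent sets, every edge of $\Gamma(\sigma,\sigma')$ comes from an edge between $\sigma$ and $\sigma'$. So every $M\subseteq C_i\setminus\{i\}$ is the marked set of a witness whose demands hold. It follows that $\E(1+z)^{|C_i|-1}$ is at most the total weight of all witnesses.

A \emph{branch} at a demand on a vertex $w$ is a tree edge which uses that demand at its parent end, together with everything below that edge. Its weight omits the factor of the demand on $w$. We claim that the branches of depth at most $d$ at any demand have total weight at most $y$. This is clear for $d=0$. For the inductive step, we enumerate the choices.
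\begin{itemize}
\item The demand on a vertex $u\in N(w)$ at the child end contributes $\sum_ub\pi(u)\leq\alpha b$.
\item Marking the child or not contributes $1+z$.
\item The set of branches at the demand on $u$ contributes at most $e^y$.
\item Either the child has no second demand, or it has one on a vertex $u'$ of its block, with a non-empty set of branches. Since $\sum_{u'}b\pi(u')=b$, this contributes at most $1+b(e^y-1)$.
\end{itemize}
An unmarked child without branches is not allowed, which removes a term $1$ from the product of the last three factors. So the total is at most $\Phi(y,z)\leq y$, which proves the claim.

Each of the two possible demands at the root contributes at most $1+b(e^y-1)$. Hence $\E(1+z)^{|C_i|-1}\leq c:=(1+b(e^y-1))^2$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{The Cluster Chain}
An algorithm cannot draw $\sigma'$ from $\mu$, so we draw it from the product distribution instead.

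\begin{definition}[Cluster chain]
From $\sigma\in\Omega$, pick $i\in[n]$ uniformly, and pick a transversal $\sigma'$ with probability $\pi^{\sigma'}$. Move to $\sigma^{C_i}$ if it is independent, and stay at $\sigma$ otherwise. We let $Q$ be the transition matrix and $\cE(f)=\langle f,(I-Q)f\rangle_\mu$.
\end{definition}

For fixed $i$, the rule ``exchange $C_i$ if $\sigma^{C_i}$ is independent'' is an involution on the pairs $(\sigma,\sigma')$ with $\sigma\in\Omega$. It preserves $\pi^\sigma\pi^{\sigma'}$, so $Q$ is reversible with respect to $\mu$.

\begin{lemma}[Weak Poincar\'e inequality]\label{lem:weak}
For every $f:\Omega\to\R$ and every integer $k\geq1$,
\[ \Var_\mu(f)\leq n^28^k\,\cE(f)+cn(1+z)^{-k}\osc(f)^2 . \]
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'\sim\mu$ be independent, so that $\Var_\mu(f)=\frac12\E(f(\sigma)-f(\sigma'))^2$. By Lemma~\ref{lem:tail}, pairs with a cluster larger than $k$ contribute at most the second term. For the other pairs, we transform $\sigma$ into $\sigma'$ by exchanging the clusters in the order of their least elements. For each $i$, exchanging all clusters with least element below $i$ is an involution of $\Omega\times\Omega$ which preserves $\mu\times\mu$ and the clusters. So, by Cauchy--Schwarz, these pairs contribute at most
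\begin{equation}\label{eq:telescope}
\frac n2\sum_{i=1}^n\E_{\sigma,\sigma'\sim\mu}\Big[\big(f(\sigma)-f(\sigma^{C_i})\big)^2\,\I[|C_i|\leq k]\Big].
\end{equation}

Now fix $i$, $\sigma$, a set $C$ and $\gamma\in\Omega_C$ such that the event $B=\{C_i=C,\ \sigma'_C=\gamma\}$ has positive probability when $\sigma'\sim\mu$. On $B$ the transversal $\sigma^{C}$ is determined, and it is independent. Let $W=N(\sigma_C\cup\gamma)$. An arbitrary transversal $\sigma'$ lies in $B$ if and only if $\sigma'_C=\gamma$ and $\sigma'_l\notin W$ for all $l\notin C$.

For $l\notin C$ put $x_l=\pi(W\cap V_l)$, and let $J=\{l:x_l>1/2\}$. We have $\sum_lx_l\leq2\alpha|C|\leq|C|/2$, so $|J|\leq|C|$. By Lemma~\ref{lem:spread} and $b\leq2$,
\[ \P_{\sigma'\sim\mu}[B]\leq4^{|C|}\,\pi^\gamma\prod_{l\in J}(1-x_l). \]
On the other hand, $1-x\geq4^{-x}$ on $[0,1/2]$. So the probability of $B$ under the product distribution is
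\[ \pi^\gamma\prod_{l\notin C}(1-x_l)\geq2^{-|C|}\,\pi^\gamma\prod_{l\in J}(1-x_l). \]
Thus, at the cost of a factor $8^k$, we may draw $\sigma'$ in \eqref{eq:telescope} from the product distribution and keep only the terms in which $\sigma^{C_i}$ is independent. The resulting sum over $i$ is at most $2n\,\cE(f)$.
\end{proof}

\subsection{Adding One Block at a Time}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\mu_j=\mu_{[j]}$ and $Z_j=Z_{[j]}$. Let $R_j=(I+Q_j)/2$, where $Q_j$ is the cluster chain on the first $j$ blocks, and let $R_0$ be the identity. Set $L=\lceil4n/\eps\rceil$ and $\eta=L^{-2}$. Let $k\geq 1$ be the least integer with $cn(1+z)^{-k}\leq\eta^2/2$, and let
\[ T=\lceil2n^28^k\log(2/\eta^2)\rceil=(2n/\eps)^{O_\alpha(1)}. \]
The spectrum of $R_j$ lies in $[0,1]$, so $\Var_{\mu_j}(R_jf)\leq\Var_{\mu_j}(f)-\frac12\cE(f)$. Also, $\osc(R_jf)\leq\osc(f)$. Iterating Lemma~\ref{lem:weak}, we get for all $f$
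\begin{equation}\label{eq:decay}
\Var_{\mu_j}(R_j^Tf)\leq\left(e^{-T/(2n^28^k)}+\frac{\eta^2}2\right)\osc(f)^2\leq\eta^2\osc(f)^2 .
\end{equation}

The sampler starts from $\tau=\varnothing$ and runs stages $j=1,\dots,n$. Stage $j$ consists of at most $L$ rounds. In each round we apply $T$ steps of $R_{j-1}$ to $\tau$, and then draw $v\in V_j$ with probability $\pi(v)$. The round succeeds if $v\notin N(\tau)$. At the first success we add $v$ to $\tau$, apply $T$ steps of $R_j$, and end the stage. If no round succeeds, the sampler fails.

Suppose that the input of stage $j$ has law exactly $\mu_{j-1}$, and imagine running all $L$ rounds without stopping. By Lemma~\ref{lem:spread}, each round succeeds with probability $\E_{\mu_{j-1}}[a_j]\geq1/2$. By \eqref{eq:decay} for $f=a_j$ and Cauchy--Schwarz, the success indicators of two different rounds have covariance at most $\eta/2$. Chebyshev's inequality then bounds the failure probability $\delta$ by $1/L+2\eta\leq3/L$.

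A given round succeeds and produces $\sigma\in\Omega_{[j]}$ with probability $\pi^\sigma/Z_{j-1}\leq\mu_j(\sigma)$. So the state at the first success has a density $f$ with respect to $\mu_j$ such that $0\leq f\leq L$ and $\E_{\mu_j}f=1-\delta$. By reversibility, the output of the stage has density $R_j^Tf$. By \eqref{eq:decay}, its total variation distance from $\mu_j$, with failure counted as an outcome, is
\[ \frac12\Big(\delta+\E_{\mu_j}|R_j^Tf-1|\Big)\leq\delta+\frac{L\eta}2\leq\frac4L\leq\frac\eps n . \]
Errors add over the stages, which proves the first part.

For the second part, write $Z=\prod_{j=1}^n\E_{\mu_{j-1}}[a_j]$. Each $a_j$ takes values in $[0,1]$, and each factor is at least $1/2$. Estimate each factor by the mean of $O(n^2\eps^{-2}\log(2n))$ independent runs of the sampler with accuracy $\eps/(20n)$, counting a failed run as $0$. By Hoeffding's inequality, with probability at least $3/4$ all $n$ estimates have relative error at most $\eps/(2n)$. Their product is then within a factor $1\pm\eps$ of $Z$.

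Finally, suppose that all blocks have size at least $C$ times the maximum degree, with $C>2+\sqrt5$. The uniform weights have load at most $1/C<\sqrt5-2$, and $|\Omega|=Z\prod_i|V_i|$.
\end{proof}

\end{document}
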